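\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}

\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\test}{\mathcal{T}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uE}{\overline{E}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\lT}{\underline{\mathrm{T}}}
\newcommand{\uT}{\overline{\mathrm{T}}}
\newcommand{\lS}{\underline{\mathrm{S}}}
\newcommand{\uS}{\overline{\mathrm{S}}}
\newcommand{\lL}{\underline{L}_{\omega}}
\newcommand{\init}{\square}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The ergodic theorem for imprecise Markov chains]
{A short proof of the point-wise ergodic theorem\\ for imprecise Markov chains}
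\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the point-wise ergodic theorem of
De Cooman, De Bock and Lopatatzidis for imprecise Markov chains, in its
strictly almost sure form. Along any path, the limit inferior of the time
averages is itself a lower expectation. An explicit family of supermartingales
shows that, strictly almost surely, applying the lower transition operator to a
function cannot increase this lower expectation. The theorem follows by
iteration. The proof needs no law of large numbers, no supermartingale
convergence theorem and no rate of convergence. It also covers functions of
finitely many consecutive states.
\end{abstract}

\maketitle

\section{Introduction}
Imprecise probability trees were developed in Ref.~\cite{trees}, on the basis
of Walley's lower previsions \cite{walley} and Shafer and Vovk's game-theoretic
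probability \cite{shafer}. Imprecise Markov chains are the trees whose local
models depend on the current state only. Their dynamics are described by a
non-linear lower transition operator $\lT$, and
Refs.~\cite{limit,hermans,skulj} investigate when the iterates $\lT^mf$ of
every real function $f$ on the state space converge to a constant
$\lE_\infty(f)$. De Cooman, De Bock and Lopatatzidis
\cite[Theorem~32]{source} proved that whenever they do,
\begin{equation*}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^nf(X_k)\geq\lE_\infty(f)
\quad\text{strictly almost surely.}
\end{equation*}
Here `strictly' means that some real-valued non-negative supermartingale tends
to $+\infty$ on every path where the inequality fails.

Their proof establishes a supermartingale convergence theorem by an upcrossing
argument, and derives from it a strong law of large numbers for submartingale
differences. An identity then expresses the time average as a growing sum of
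average gains plus two remainders, which are estimated with the coefficients of
ergodicity of Ref.~\cite{skulj}. A further mixture of supermartingales
completes the argument. De Bock and T'Joens \cite{six} later obtained tighter
bounds under weaker conditions. Their proof, as I recall it, combines the same
strong law with a telescoping sum and with results on the iteration of the map
$h\mapsto f+\lT h$. The related work in Refs.~\cite{weak,sangalli} studies the
limits of \emph{expected} time averages.

The aim of this note is to prove the theorem without these tools. Write
$\lL(f)$ for the limit inferior above, evaluated on a path $\omega$. We show
directly that strictly almost surely $\lL(g)\geq\lL(\lT g)$ for all $g$, after
which there only remains the line
\begin{equation*}
\lL(f)\geq\lL(\lT f)\geq\dots\geq\lL(\lT^mf)\to\lE_\infty(f).
\end{equation*}

The ingredients have classical origins. Comparing the time averages of a
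function with those of its images under the transition operator is Breiman's
method for precise chains \cite{breiman}. The supermartingales we use are
upper-expectation versions of the ratio martingales behind Donsker and
Varadhan's large deviation bounds \cite{donsker}. Stopping and mixing
supermartingales is a standard technique in game-theoretic probability; see
Ref.~\cite[Lemmas~3.1 and~3.2]{shafer}. My contribution is to combine them so
that they replace the machinery described above.\footnote{These three
attributions, like the description of the proof in Ref.~\cite{six}, are from
memory. No proof below depends on a cited result.}

Sections~\ref{sec:ip} and~\ref{sec:processes} set up the framework of
Ref.~\cite{source}. Section~\ref{sec:bounded} contains the one general fact
about supermartingales that the argument needs, and Section~\ref{sec:markov}
introduces imprecise Markov chains. We prove the inequality for $\lL$ in
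Section~\ref{sec:inequality}, and deduce the ergodic theorem and its extension
to several states in Section~\ref{sec:pf}. Readers who know the framework will
find the whole argument in Lemma~\ref{lem:bounded},
Proposition~\ref{prop:key} and Theorem~\ref{thm:ergodic}.
Section~\ref{sec:conclusion} explains how it also gives tighter bounds.

\section{Lower and upper expectations}\label{sec:ip}
Let $\X$ be a non-empty finite set, and $\G(\X)$ the set of all real functions,
or \emph{gambles}, on it. A \emph{lower expectation} is a map
$\lE\colon\G(\X)\to\mathbb{R}$ such that, for all gambles $f$ and $g$:
\begin{enumerate}[label=LE\arabic*.,leftmargin=*]
\item $\lE(f)\geq\min f$;
\item $\lE(f+g)\geq\lE(f)+\lE(g)$;
\item $\lE(\lambda f)=\lambda\lE(f)$ for all real $\lambda\geq0$.
\end{enumerate}
These axioms have the following immediate consequences:
\begin{enumerate}[label=LE\arabic*.,leftmargin=*,resume]
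\item $\lE(f+\mu)=\lE(f)+\mu$ for all real $\mu$;
\item $\lE(f)\leq\lE(g)$ if $f\leq g$, and $\min f\leq\lE(f)\leq\max f$;
\item $\lvert\lE(f)-\lE(g)\rvert\leq\max\lvert f-g\rvert$.
\end{enumerate}
Since $\X$ is finite, LE6 makes $\lE$ continuous for point-wise convergence.
The conjugate \emph{upper expectation} $\uE(f)\coloneqq-\lE(-f)$ is subadditive
and also satisfies LE3--LE6.

\section{Imprecise stochastic processes}\label{sec:processes}
\subsection{Situations, paths and supermartingales}
Consider states $X_1,X_2,\dots$ with values in $\X$. A \emph{situation} is a
finite string $x_{1:n}=(x_1,\dots,x_n)$ of state values, and $\init$ is the
empty one. A \emph{path} is an infinite string
$\omega=(\omega_1,\omega_2,\dots)$, and $\omega^n$ is the situation formed by
its first $n$ entries. An \emph{imprecise probability tree} has a local lower
expectation $\lQ(\cdot\vert s)$ on $\G(\X)$ in every situation $s$, with
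conjugate $\uQ(\cdot\vert s)$.

A \emph{real process} $\M$ is a real function of the situations. We write
$\M(s\,\cdot)$ for the gamble $x\mapsto\M(sx)$, and let
$\Delta\M(s)\coloneqq\M(s\,\cdot)-\M(s)$. The process is a
\emph{supermartingale} if $\uQ(\Delta\M(s)\vert s)\leq0$, or equivalently
$\uQ(\M(s\,\cdot)\vert s)\leq\M(s)$, for all $s$. It is a \emph{submartingale}
if $-\M$ is a supermartingale. Supermartingales are closed under sums, positive
multiples and the addition of constants [LE2--LE4], and under real-valued
point-wise limits [LE6].

\subsection{The global lower expectation}
The global lower expectation of a bounded real function $g$ of the path is
\begin{equation*}
\lE(g)\coloneqq\sup\Bigl\{\M(\init)\colon\M\text{ a submartingale, }
\limsup_{n\to\infty}\M(\omega^n)\leq g(\omega)\text{ for all }\omega\Bigr\}.
\end{equation*}
We need it only to identify the constants that appear in the ergodic theorems.
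The familiar backward recursion \cite{trees,source} does this, and we include
its proof for completeness.

\begin{lemma}\label{lem:backward}
For $f\in\G(\X^r)$, let $f_r\coloneqq f$ and
$f_n(x_{1:n})\coloneqq\lQ(f_{n+1}(x_{1:n}\,\cdot)\vert x_{1:n})$ for
$n=r-1,\dots,0$. Then $\lE(f(X_{1:r}))=f_0(\init)=\lQ(f_1\vert\init)$.
\end{lemma}

\begin{proof}
Let $\F(x_{1:n})$ be $f_n(x_{1:n})$ for $n\leq r$ and $f(x_{1:r})$ for $n>r$.
This is a submartingale with limit $f(X_{1:r})$, so
$\lE(f(X_{1:r}))\geq\F(\init)$. Conversely, let $\M$ be a submartingale with
$\limsup\M\leq f(X_{1:r})$. Since $\max\Delta\M(s)\geq0$ for all $s$ [LE5],
any $x_{1:r}$ can be continued to a path along which $\M$ does not decrease
after time $r$. Hence $\M\leq\F$ in all situations of length $r$. Backward
induction on the length gives
$\M(s)\leq\lQ(\M(s\,\cdot)\vert s)\leq\lQ(\F(s\,\cdot)\vert s)=\F(s)$ in all
shorter ones, including $\init$.
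\end{proof}

\section{Boundedness of non-negative supermartingales}\label{sec:bounded}
A \emph{test supermartingale} is a non-negative supermartingale $\test$ with
$\test(\init)=1$. A property of paths holds \emph{strictly almost surely} if
there is a test supermartingale with $\lim_{n}\test(\omega^n)=+\infty$ for
every path $\omega$ that lacks the property.

\begin{lemma}\label{lem:bounded}
Consider a countable family of non-negative supermartingales. Strictly almost
surely, each of them is bounded along the path.
\end{lemma}

\begin{proof}
List the family as $\M_1,\M_2,\dots$, with every member occurring infinitely
often. Multiplying $\M_i$ by a positive constant, we may assume that
$\M_i\leq2^{-i}$ in the finitely many situations of length at most $i$. Let
$\N_i$ be $\M_i$, kept constant from the first moment it is at least $1$. This
is a non-negative supermartingale, because each $\Delta\N_i(s)$ is either
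$\Delta\M_i(s)$ or zero.

In a situation of length $n$ we have $\N_i\leq2^{-i}$ for all $i\geq n$. So
$\N\coloneqq\sum_{i\geq1}\N_i$ is real-valued, hence a supermartingale, and
$\N(\init)\leq1$. If some member of the family is unbounded along $\omega$,
then infinitely many $\N_i$ eventually stay at a value of at least $1$ there.
The test supermartingale $\N+1-\N(\init)$ therefore tends to $+\infty$ on
$\omega$.
\end{proof}

\section{Imprecise Markov chains}\label{sec:markov}
An \emph{imprecise Markov chain} is a tree with
$\lQ(\cdot\vert x_{1:n})=\lQ(\cdot\vert x_n)$ for all $n\geq1$ and all
$x_{1:n}$. Its \emph{initial model} $\lE_1\coloneqq\lQ(\cdot\vert\init)$ is
arbitrary. Its \emph{lower} and \emph{upper transition operators} are given by
\begin{equation*}
\lT f(x)\coloneqq\lQ(f\vert x)\quad\text{and}\quad
\uT f(x)\coloneqq\uQ(f\vert x)
\quad\text{for $f\in\G(\X)$ and $x\in\X$.}
\end{equation*}
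Lemma~\ref{lem:backward} shows that the marginal models are
\begin{equation}\label{eq:marginal}
\lE_k(f)\coloneqq\lE(f(X_k))=\lE_1(\lT^{k-1}f).
\end{equation}

The operator $\lT$ is \emph{Perron--Frobenius-like} if, for every gamble $f$,
the sequence $\lT^mf$ converges point-wise to a constant $\lE_\infty(f)$. In
that case, by LE5,
\begin{equation}\label{eq:pf}
\lim_{m\to\infty}\underline{F}(\lT^mf)=\lE_\infty(f)
\quad\text{for every lower expectation $\underline{F}$ on $\G(\X)$.}
\end{equation}
The limit $\lE_\infty$ inherits LE1--LE3 and satisfies
$\lE_\infty\circ\lT=\lE_\infty$. By Equation~\eqref{eq:pf}, it is the only
lower expectation with this invariance property. We write $\lE_{\mathrm{st}}$
for the global lower expectation of the \emph{stationary} chain, which has
operator $\lT$ and initial model $\lE_\infty$.

\section{An inequality for time averages}\label{sec:inequality}
For any path $\omega$, define
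\begin{equation*}
\lL(g)\coloneqq\liminf_{n\to\infty}\frac1n\sum_{k=1}^ng(\omega_k)
\quad\text{for all $g\in\G(\X)$.}
\end{equation*}
This functional satisfies LE1--LE3. It is therefore a lower expectation, and in
particular continuous.

\begin{proposition}\label{prop:key}
In any imprecise Markov chain, strictly almost surely,
\begin{equation}\label{eq:key}
\lL(g-\lT g)\geq0\quad\text{for all $g\in\G(\X)$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be a gamble with $\min v>0$, so that $\uT v\geq\min v>0$ [LE5]. Define
a positive process by $\M_v(\init)\coloneqq\max v$ and
\begin{equation*}
\M_v(x_{1:n})\coloneqq
\frac{\prod_{k=1}^{n}v(x_k)}{\prod_{k=1}^{n-1}\uT v(x_k)}
\quad\text{for $n\geq1$.}
\end{equation*}
This is a supermartingale. Indeed, $\M_v(\init\,\cdot)=v\leq\M_v(\init)$, and
in a situation $x_{1:n}$ with $n\geq1$ the process is about to be multiplied by
the gamble $v/\uT v(x_n)$, whose local upper expectation is $1$ [LE3].

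By Lemma~\ref{lem:bounded}, strictly almost surely every $\M_v$ with
rational-valued $v$ is bounded along the path. Fix a path $\omega$ where this
is the case. For any such $v$, the sums
\begin{equation*}
\sum_{k=1}^n\bigl[\ln\uT v(\omega_k)-\ln v(\omega_k)\bigr]
=\ln\uT v(\omega_n)-\ln\M_v(\omega^n)
\end{equation*}
are bounded below, so
\begin{equation*}
\lL(\ln\uT v-\ln v)\geq0.
\end{equation*}
By continuity [LE6], this inequality holds for all positive gambles $v$. Given
any gamble $g$, apply it to $v=1-\epsilon g$ for small $\epsilon>0$. Then
$\uT v=1-\epsilon\lT g$ [LE3 and LE4], and we find [LE3 and LE6] that
\begin{equation*}
0\leq\lL\Bigl(\frac{\ln(1-\epsilon\lT g)-\ln(1-\epsilon g)}{\epsilon}\Bigr)
\to\lL(g-\lT g)\quad\text{as $\epsilon\downarrow0$.}\qedhere
\end{equation*}
\end{proof}

\section{Ergodic theorems for Perron--Frobenius-like chains}\label{sec:pf}
The main result \cite[Theorem~32]{source} now follows, with one exceptional
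event for all gambles.

\begin{theorem}[Point-wise ergodic theorem]\label{thm:ergodic}
Let an imprecise Markov chain have an arbitrary initial model and a
Perron--Frobenius-like lower transition operator, with invariant lower
expectation $\lE_\infty$. Then strictly almost surely, for all $f\in\G(\X)$:
\begin{equation*}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^nf(X_k)\geq\lE_\infty(f)
\quad\text{and}\quad
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\bigl[f(X_k)-\lE_k(f)\bigr]\geq0.
\end{equation*}
\end{theorem}

\begin{proof}
On any path $\omega$ that satisfies~\eqref{eq:key}, we have
$\lL(g)\geq\lL(g-\lT g)+\lL(\lT g)\geq\lL(\lT g)$ for all gambles $g$ [LE2].
Hence, by Equation~\eqref{eq:pf},
\begin{equation*}
\lL(f)\geq\lL(\lT f)\geq\dots\geq\lL(\lT^mf)\to\lE_\infty(f).
\end{equation*}
This is the first inequality. The second is equivalent to it, because
$\lE_k(f)\to\lE_\infty(f)$ by Equations~\eqref{eq:marginal} and~\eqref{eq:pf}.
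\end{proof}

To obtain the version for several states \cite[Corollary~33]{source}, we apply
the theorem to the chain of sliding windows.

\begin{corollary}\label{cor:windows}
Under the same assumptions, for any $r\geq1$ and $f\in\G(\X^r)$:
\begin{equation*}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^nf(X_{k:k+r-1})
\geq\lE_{\mathrm{st}}(f(X_{1:r}))\quad\text{strictly almost surely.}
\end{equation*}
\end{corollary}

\begin{proof}
Consider the imprecise Markov chain on $\X^r$ with initial model
$g\mapsto\min g$ and lower transition operator
$\lS g(x_{1:r})\coloneqq\lQ(g(x_{2:r}\,\cdot)\vert x_r)$. With $f_1,\dots,f_r$
as in Lemma~\ref{lem:backward}, induction on $i$ gives
$\lS^if(x_{1:r})=f_{r-i}(x_{i+1:r})$ for $0\leq i\leq r-1$. Therefore
\begin{equation*}
\lS^{r-1+m}f(x_{1:r})=\lT^mf_1(x_r)\to\lE_\infty(f_1)
=\lE_{\mathrm{st}}(f(X_{1:r})),
\end{equation*}
where the last equality is Lemma~\ref{lem:backward} for the stationary chain.
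As this holds for every $f$, the operator $\lS$ is Perron--Frobenius-like. Let
$\test$ be the test supermartingale that Theorem~\ref{thm:ergodic} provides for
the new chain, and define
\begin{equation*}
\test'(x_{1:n})\coloneqq
\begin{cases}
1&\text{if $n<r$}\\
\test(x_{1:r},x_{2:r+1},\dots,x_{n-r+1:n})&\text{if $n\geq r$.}
\end{cases}
\end{equation*}
This is a test supermartingale for the original chain. For $n<r$, the choice of
initial model forces $\test(y)\leq1$ for all $y\in\X^r$, so
$\Delta\test'(x_{1:n})\leq0$. For $n\geq r$, writing
$y_k\coloneqq x_{k:k+r-1}$ and $\ell\coloneqq n-r+1$, we have
\begin{equation*}
\uQ(\Delta\test'(x_{1:n})\vert x_n)
=\uS\bigl(\Delta\test(y_{1:\ell})\bigr)(y_\ell)\leq0,
\end{equation*}
where $\uS$ is the conjugate of $\lS$. By construction, $\test'$ tends to
$+\infty$ on every path where the stated inequality fails.
\end{proof}

\section{Conclusions and discussion}\label{sec:conclusion}
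The strictly almost sure part of the argument ends with
Proposition~\ref{prop:key}, which assumes nothing about $\lT$. That
proposition could also be derived from the strong law in Ref.~\cite{source},
but the direct proof uses only stopping, summing and the derivative of the
logarithm at $1$. The Perron--Frobenius-like character is needed only to take
the final limit in $m$. Since this happens on a fixed path, after the limit
inferior in $n$ has been taken, the speed of convergence plays no role.

Tighter bounds, of the kind that De Bock and T'Joens \cite{six} obtained, come
from the same proposition. Let $u_0\coloneqq0$ and
$u_{i+1}\coloneqq f+\lT u_i$, so that $u_m(x)/m$ is the lower expected time
average of $f$ over $m$ steps from the state $x$ \cite[Section~4]{weak}. Then
$mf=u_m+\sum_{i=0}^{m-1}(u_i-\lT u_i)$, and LE1--LE3 show that on every path
that satisfies~\eqref{eq:key},
\begin{equation*}
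\lL(f)\geq\frac1m\min u_m\quad\text{for all $m\geq1$.}
\end{equation*}
This holds in every imprecise Markov chain. For the weakly ergodic chains of
Ref.~\cite{weak}, where $u_m/m$ converges to a constant, that constant is
therefore a strictly almost sure lower bound for the limit inferior of the time
averages. Replacing $f$ by $-f$ turns each of these results into an upper
bound for the limit superior.

\end{document}
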